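\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\bL}{\mathbf L}
\newcommand{\bl}{\boldsymbol\ell}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\hS}{\widehat S}
\newcommand{\hr}{\widehat\rho}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Pos}{Pos}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Sharp volume growth of Hitchin moduli space]
{Sharp volume growth of area-bounded $\mathrm{PGL}_n$-Hitchin moduli space}
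\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
For $n\ge3$ and a surface $S_{g,m}$ with fixed boundary data $\bL$, we
consider the part of the $\mathrm{PGL}_n$-Hitchin moduli space where the
Liouville area is at most $t$. We prove that its Goldman volume is
asymptotic to $c\,t^d$, where $2d$ is the dimension and $c>0$ does not depend
on $\bL$. We also find the optimal bound in terms of $t$ and the largest
boundary length. For $n=3$ both results hold for the canonical
Hilbert--Busemann area, and they sharpen the upper bound of Li, Liu, Su and Sun.
\end{abstract}
\maketitle

\section{Introduction}

Let $S=S_{g,m}$ be a compact connected oriented surface with genus $g$ and
$m\ge0$ boundary circles, and assume $p:=2g-2+m>0$. Mirzakhani \cite{Mir07}
proved that the Weil--Petersson volume of the moduli space of hyperbolic
structures on $S$ is a polynomial in the boundary lengths.

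In higher Teichm\"uller theory one replaces Teichm\"uller space by the space
$\Pos_n(S)(\bL)$ of Hitchin, or positive, representations into
$\mathrm{PGL}_n(\R)$ with boundary simple-root lengths
$\bL\in\R_{>0}^{(n-1)m}$ \cite{FG06,Lab06,LM09}. It carries the Goldman
symplectic form \cite{G84}, which we normalize by the trace form. For $n\ge3$
its quotient by the pure mapping class group $\Mod(S)$ has infinite volume
\cite{CJ23,AKKJ26}. Following Sun \cite{S20}, one therefore measures
geometrically bounded subsets.

The two closest earlier results concern $n=3$. Let $W(t;\bL)$ be the volume of
the set where the canonical Hilbert--Busemann area is at most $t$. Let
$\lambda=\lambda(\bL)$ be the largest total-root boundary length, with
$\lambda=0$ if $m=0$. Li, Liu, Su and Sun \cite{LLSS26} proved
\begin{equation}\label{eq:llss}
 W(t;\bL)\le C(t+\lambda^2)^{8g-8+3m}.
\end{equation}
For closed surfaces, Cao \cite{Cao26} used localization to compute the volume
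of the sublevel sets of the Blaschke area exactly. His polynomial shows that
\eqref{eq:llss} has the right order when $m=0$. We know of no earlier lower
bound of this order for $m>0$, and of no finiteness result for an
area-bounded locus when $n\ge4$.

We treat all $n\ge3$, all surfaces and all $\bL$. Our area is the
\emph{Liouville area} $\cA(\rho)$, a multiple of the self-intersection of the
Liouville current studied by Bridgeman, Canary, Labourie and Sambarino
\cite{BCLS18}; see Definition~\ref{def:area}. It equals the hyperbolic area on
the Fuchsian locus. For $n=3$ it is the Holmes--Thompson area of the Hilbert
metric. Write
\begin{gather*}
 V(t;\bL):=\Vol\bigl(\{\rho\in\Pos_n(S)(\bL):\cA(\rho)\le t\}/\Mod(S)\bigr),\\
 d:=\frac{(n^2-1)p-(n-1)m}2,\qquad
 k:=(n-1)(n-2)p-\Bigl\lfloor\frac{n-1}2\Bigr\rfloor .
\end{gather*}
Thus $\Pos_n(S)(\bL)$ has dimension $2d$.

\begin{theorem}\label{thm:A}
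For $n\ge3$ there is $c_{n,g,m}\in(0,\infty)$ such that, for every $\bL$,
\[
 \lim_{t\to\infty}t^{-d}\,V(t;\bL)=c_{n,g,m}.
\]
\end{theorem}

\begin{theorem}\label{thm:B}
For $n\ge3$ there is $C=C(n,g,m)$ such that, for all $\bL$ and $t\ge1$,
\[
 V(t;\bL)\le C\,t^{k/2}\bigl(t+\lambda(\bL)^2\bigr)^{d-k/2}.
\]
This is optimal in both variables: if $m>0$, $t\ge C$ and $\lambda\ge1$, then
\[
 \sup_{\lambda(\bL)\le\lambda}V(t;\bL)\ge C^{-1}t^{k/2}(t+\lambda^2)^{d-k/2}.
\]
\end{theorem}

For the area used in \cite{LLSS26} we obtain the following.

\begin{corollary}\label{cor:C}
Let $n=3$, so that $d=8g-8+3m$. Both bounds of Theorem~\ref{thm:B} hold for
$W$. Hence the optimal form of \eqref{eq:llss} is
\[
 W(t;\bL)\le C\,t^{p-1/2}(t+\lambda^2)^{d-p+1/2}.
\]
Moreover $t^{-d}W(t;\bL)\to(9/\pi^2)^d\,c_{3,g,m}$ for every $\bL$. When $m=0$
this limit equals
\[
 \frac1{d!}\Bigl(\frac8{\sqrt3}\Bigr)^{d}
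 \int_{\overline{\mathcal M}_g}c(\mathbb E_3^\vee)^{-1},
\]
where $\mathbb E_3$ is the bundle of regular cubic differentials and $c$ is
the total Chern class.
\end{corollary}

The explicit estimate in \cite[Theorem 5.1]{LLSS26} has $p/2$ in place of
$p-1/2$. The last formula of the corollary relies on \cite{Cao26}, and nothing
else in the paper does. We do not evaluate $c_{n,g,m}$ in the other cases.

From \cite{LLSS26} we take the plan of covering the area-bounded locus by Bers
pants decompositions and dividing by Dehn twists. Their coordinate estimates
use plane convex geometry, which is unavailable for $n\ge4$. Instead we turn
the Liouville current into a flat metric and find short curves by length--area
arguments. Total positivity and semialgebraic growth then convert length bounds
into coordinate bounds. This also extends to all $n$, with a non-explicit
constant, the Adeboye--Cooper bound on triple ratios \cite{AC18}, which is the
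source of the exponent $k$. Our two lower bounds are modelled on Zhang's
internal sequences \cite{Zh15}, used for volumes in \cite{AKKJ26}, and on
Parreau's complexes of flat triangles and segments \cite{Par15}. The limit comes
from rescaling the coordinates. Here we use currents of positive systole, as
studied by Burger, Iozzi, Parreau and Pozzetti \cite{BIPP21}.

\section{Positive representations and their coordinates}

Put $r=n-1$ and let $|\cdot|$ be the maximum norm. The letters $C,c$ denote
positive constants depending only on $n,g,m$ and their subscripts. An
\emph{interior curve} is an essential nonperipheral simple closed curve in $S$.
Volumes of quotients are orbifold volumes: for an invariant set $B$ we have
$\Vol(B/\Mod(S))=\int_Bw\,d\Vol$ whenever $w\ge0$ and
$\sum_{\phi\in\Mod(S)}w\circ\phi=1$.

\subsection{Positive representations}
Let $U^{>0}\subset U^{\ge0}$ be the totally positive and totally nonnegative
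upper unipotent matrices, and let $F_\pm$ be the standard opposite flags. A
tuple of flags is \emph{positive} if it is projectively equivalent to
$(F_+,F_-,u_1F_-,u_1u_2F_-,\dots)$ with all $u_j\in U^{>0}$. This notion is
invariant under cyclic permutation. By \cite{Lus94},
\begin{equation}\label{eq:lusztig}
 U^{\ge0}U^{>0}U^{\ge0}=U^{>0}
 =\{u\in U^{\ge0}:uF_-\text{ is transverse to }F_-\}.
\end{equation}
In particular, a pairwise transverse limit of positive triples is positive.

If $\rho(\delta)$ has eigenvalue moduli $z_1\ge\dots\ge z_n$, put
$\ell_i(\delta)=\log(z_i/z_{i+1})$. Write $\bl=(\ell_1,\dots,\ell_r)$, and let
$\ell=\sum_i\ell_i$ be the total-root length.

If $m=0$, set $(\hS,\hr)=(S,\rho)$. If $m>0$, let $\hS$ be the double of $S$ and
$\hr$ the canonical double of $\rho$ \cite[Section 9]{LM09}. It is obtained by
representing the reflection in each lifted boundary curve $\gamma$ by the matrix
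$R_\gamma=\operatorname{diag}(1,-1,1,\dots)$ in the ordered eigenbasis of
$\rho(\gamma)$. In both cases $\hr$ is Hitchin, so it has an equivariant positive
flag curve. Lengths of curves in $\hS$ refer to $\hr$.

Let $\mathbb X$ be the symmetric space of inner products on $\R^n$ up to scale.
A basis determines the point of $\mathbb X$ for which it is orthonormal. A
decomposition of $\R^n$ into lines determines a flat.

\subsection{Projective invariants}
Let $Y$ be a surface with nonempty boundary and $\chi(Y)<0$. Let $\cT$ be an ideal
triangulation whose vertices are the boundary circles. We use the following
facts from \cite[Sections 6, 7, 9]{FG06}; see also \cite{BD14}.

\smallskip
(P1) Framed positive representations of $\pi_1Y$ are parametrized by
$x=(\tau,\sigma)\in\R^N$, where $N=(n^2-1)|\chi(Y)|$. Each triangle $\Delta$
carries logarithmic triple ratios $\tau_{abc}(\Delta)$, with $a+b+c=n$ and
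$a,b,c\ge1$. Each oriented edge carries $\sigma(\vec e)\in\R^r$. Reversing the
edge applies the involution $\iota$ that reverses the coordinates of $\R^r$. The
flags at the lifted vertices form positive tuples and depend rationally on the
$e^{x_j}$. Nonperipheral elements are loxodromic, and the tuples remain positive
when their attracting and repelling flags are included.

(P2) A lifted edge $e$ with end flags $F,G$ gives lines $F^{(i)}\cap G^{(n+1-i)}$
and a flat $\Phi_e$. An adjacent triangle $\Delta$ with third flag $H$ selects, up
to scale, the basis $f(\Delta,e)$ along these lines whose sum spans $H^{(1)}$. The
bases on the left and right of $\vec e$ differ by a diagonal matrix whose
consecutive entries have ratios $-e^{\sigma_i(\vec e)}$. The bases at two sides of
$\Delta$ differ by a matrix depending only on $\tau(\Delta)$.

(P3) For a vertex $v$, let $\partial_a(v)$ be the sum of $\sigma_a$ over the edge
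ends at $v$ and of all $\tau_{abc}$ over the corners at $v$, the first index
referring to $v$. With compatible orientation conventions,
$\Pos_n(Y)(\bL)=\partial^{-1}(\bL)$.

(P4) To each lifted edge with a crossing direction one can attach, equivariantly
and up to scale, a basis along its lines with the following property. When a path
enters a triangle through one side and leaves through another, the transition
matrix, scaled to determinant one, is totally nonnegative. Its entries are zero or
fixed finite sums of terms $ce^{\langle\alpha,x\rangle}$ with $c>0$. The holonomy
of a closed curve is the product of these matrices along it.
\smallskip

Now take a pants decomposition of $S$ with set of interior curves $\cP$.
Triangulate each pair of pants $P$ and write $x_P$ for its coordinates. Let
$E(\bL)$ be the affine space of tuples $x=(x_P)$ for which $\partial$ equals $\bL$
on $\partial S$ and takes values of the form $y,\iota y$ on the two sides of each
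$\gamma\in\cP$. We write $y=\bl(\gamma)$.

\begin{lemma}\label{lem:rank}
The linear map $\partial$ is onto. The map $x\mapsto\tau$ has rank $k$ on $E(0)$.
If $m>0$ and $Y=S$, it also has rank $k$ on $\ker\partial$.
\end{lemma}
\begin{proof}
Write $y^-$ for the $\iota$-anti-invariant part of $y\in\R^r$. Such parts form a
space of dimension $\lfloor r/2\rfloor$. An edge adds $\sigma$ to $\partial$ at one
end and $\iota\sigma$ at the other. On invariant vectors this is the unsigned
incidence map of the $1$-skeleton. It is onto, since the graph is connected and has
a closed walk of length three. On anti-invariant vectors it is the signed incidence
map, whose image consists of the tuples with sum zero. So $\partial(\tau,\sigma)=(y_v)$
can be solved for $\sigma$ exactly when
\[
 \sum_vy_v^-=\sum_\Delta q(\tau(\Delta)),\qquad
 q(\tau):=\sum\tau_{abc}(\mathbf e_a+\mathbf e_b+\mathbf e_c)^-.
\]
The map $q$ is onto. Indeed, suppose $\psi(n-a)=-\psi(a)$, and
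$\psi(a)+\psi(b)+\psi(c)=0$ whenever $a+b+c=n$. Then $\psi(a)=a\psi(1)$, so
$(n-1)\psi(1)=-\psi(1)$ and $\psi=0$.

Hence $\partial$ is onto. For $Y=S$, the image of $\ker\partial$ is
$\{\sum q=0\}$, of dimension $2p\binom{n-1}2-\lfloor r/2\rfloor=k$. For $E(0)$, apply
the criterion to each $P$. The vectors $\bl(\gamma)^-$ enter through the signed
incidence map of the connected dual graph, so again the only condition is $\sum q=0$.
\end{proof}

\subsection{Goldman symplectic volume form}
For $\gamma\in\cP$, let $Y_\gamma$ be the piece containing $\gamma$ after cutting
along $\cP\setminus\{\gamma\}$. Fix a lift of $\gamma$, and in each of the two
adjacent lifted pants fix a lifted vertex of $Y_\gamma$. Let $\theta_\gamma\in\R^r$
be the edge invariant of the resulting quadrilateral with diagonal $\gamma$.

\begin{proposition}\label{prop:coord}
The map $(x,\theta)$ identifies $\Pos_n(S)(\bL)$ with
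\[
 \{x\in E(\bL):\ell_i(\gamma)>0\text{ for all }i,\gamma\}\times(\R^r)^{\cP}.
\]
The Dehn twist along $\gamma$ translates $\theta_\gamma$ by $\pm\bl(\gamma)$. The
Goldman volume is a constant multiple of $dx\,d\theta$. If $m>0$, it is also a
constant multiple of Lebesgue measure on $\partial^{-1}(\bL)\subset\R^N$. The
constants do not depend on $\bL$.
\end{proposition}

This is known. The parametrization is that of \cite{BD14}. On $\R^N$ the Goldman
bracket has constant coefficients, and its symplectic leaves are the fibres of
$\partial$ \cite{FG06,Sun21}. The translations of $\theta_\gamma$ are the Hamiltonian
flows of the linear functions of $\bl(\gamma)$ \cite{G86}, and the reduced space is
the product of the leaves of the pants \cite{CJK21}. Explicit Darboux coordinates are
given in \cite{SWZ20,SZ25}.

\subsection{Lengths control the coordinates}
Call a function $f$ on a subset of $\R^N$ \emph{log-algebraic} if $e^f$ is a
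semialgebraic function of $(e^{x_1},\dots,e^{x_N})$. By the Tarski--Seidenberg
theorem, lengths and logarithmic projective invariants of $\rho$ and $\hr$ are
log-algebraic in either system of coordinates.

\begin{lemma}\label{lem:growth}
Let $f$ be log-algebraic.
\begin{enumerate}
\item If $f$ is locally bounded and its domain is closed, then $|f(x)|\le C_f(1+|x|)$.
\item If $f\ge0$ has bounded sublevel sets, then $|x|\le C_f(1+f(x))$.
\item If $f(x_0+sy)/s$ is defined and bounded for large $s$, it converges as $s\to\infty$.
\end{enumerate}
\end{lemma}
\begin{proof}
The functions $R\mapsto\sup\{e^{|f(x)|}:e^{|x|}\le R\}$ in (1) and
$R\mapsto\sup\{e^{|x|}:e^{f(x)}\le R\}$ in (2) are finite and semialgebraic. They are
therefore polynomially bounded \cite[Section 2.6]{BCR98}. The function in (3) is
definable in the o-minimal structure $\R_{\exp}$ \cite{Wil96}, so it is eventually
monotone.
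\end{proof}

\begin{proposition}\label{prop:proper}
For $Y$ and $\cT$ as above, there is a finite set $\cF(Y)$ of closed curves such that
$|x|\le C_Y\bigl(1+\max_{\delta\in\cF(Y)}\ell(\delta)\bigr)$ for all $x\in\R^N$.
\end{proposition}
\begin{proof}
Form a directed graph whose vertices are the pairs $(\vec e,i)$, where $\vec e$ is an
edge of $\cT$ with a crossing direction and $1\le i\le n$. Its arrows carry the entries
of the matrices in (P4). Let $\cF(Y)$ consist of the curves traced by its simple cycles.
By Lemma~\ref{lem:growth}(2), it suffices to show that $x$ stays bounded when the lengths
of these curves do.

In that case their traces are at most some $R\ge1$. All entries are nonnegative, so the
product along a simple cycle is at most $R$. Divide every entry by $R$, and let
$\pi(\vec e,i)$ be the largest product along a path, possibly empty, ending at
$(\vec e,i)$. This is finite because cycles now have product at most $1$. Divide the $i$-th
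basis vector at $\vec e$ by $\pi(\vec e,i)$. In the new bases, all transition matrices have
entries in $[0,R]$. Each transition occurs along a boundary loop, where the determinants
multiply to $1$. Thus the inverse matrices are bounded too.

The new basis at $\vec e$ gives a point of $\Phi_e$. The point for entering a triangle
through one side is at bounded distance from the point for leaving through any other side.
This relation connects all six points of the triangle. Hence the five flats of two adjacent
triangles lie within bounded distance of a common point.

Along any sequence, move this point to a base point and pass to a subsequence on which the
four flags converge. The five pairs joined by edges remain transverse. By \eqref{eq:lusztig},
both limit triangles are positive, hence generic. Their triple ratios and their bases along
the common edge therefore converge. So $x$ is bounded.
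\end{proof}

By (P1), $\theta_\gamma$ is continuous and log-algebraic on the whole coordinate space of
$Y_\gamma$. Lemma~\ref{lem:growth}(1) and Proposition~\ref{prop:proper} give
\begin{equation}\label{eq:proper}
 |x_P|\le C\Bigl(1+\max_{\cF(P)}\ell\Bigr),\qquad
 |\theta_\gamma|\le C\Bigl(1+\max_{\cF(Y_\gamma)}\ell\Bigr),
\end{equation}
uniformly in $\bL$.

\section{Area-bounded moduli spaces}

\subsection{Liouville area}
We recall some facts about geodesic currents on $\hS$ \cite{Bon88}. The intersection form $i$
is continuous, weighted closed curves are dense, and the space of projective currents is
compact. Currents having bounded intersection with a filling curve form a precompact set. A
current is determined by its intersections with closed curves \cite{Ot90}. A current
supported in a subsurface is a limit of weighted curves in that subsurface \cite{Bon91}.

By \cite[Theorem 1.3]{BCLS18} or \cite{MZ19}, there is a current $\mu_\rho$ of full support
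with $i(\mu_\rho,\delta)=\ell(\delta)$ for every closed curve $\delta\subset\hS$.

\begin{definition}\label{def:area}
The \emph{Liouville area} of $\rho$ is $\cA(\rho):=a(\mu_\rho)$, where
\[
 a(\nu):=\frac{2}{\pi r^2}\cdot\frac{\chi(S)}{\chi(\hS)}\cdot i(\nu,\nu).
\]
\end{definition}

It is continuous and $\Mod(S)$-invariant. Since $i(\mu_\rho,\nu)>0$ for $\nu\ne0$, density
and compactness provide a weighted sum $\zeta=\sum w_j\zeta_j$ of distinct primitive closed
curves with
\begin{equation}\label{eq:approx}
 i(\mu_\rho,\nu)<i(\zeta,\nu)<2\,i(\mu_\rho,\nu)\qquad\text{for all }\nu\ne0.
\end{equation}

\subsection{Bers' constant and the gluing coordinates}
From now on $t\ge1$ and $T:=t+\lambda(\bL)^2$.

\begin{proposition}\label{prop:bers}
There is a finite list of pants decompositions of $S$ with the following property. If
$\cA(\rho)\le t$, then after a change of marking some $\cP$ in the list satisfies
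\begin{equation}\label{eq:bers}
 \ell(\delta)\le C_\delta\Bigl(\sqrt T+
 \sum_{\gamma\in\cP,\ i(\gamma,\delta)>0}\frac t{\ell(\gamma)}\Bigr)
\end{equation}
for every closed curve $\delta\subset S$. Any one prescribed interior curve $\eta$ with
$\ell(\eta)\le\sqrt t$ can be made a curve of $\cP$. Consequently
\begin{equation}\label{eq:box}
 |x_P|\le C\sqrt T,\qquad|\theta_\gamma|\le C\bigl(\sqrt T+t/\ell(\gamma)\bigr).
\end{equation}
\end{proposition}
\begin{proof}
\emph{Step 1: a flat metric.}
Call $\eta$ and the components of $\partial S$ \emph{special}. Take $\zeta$ as in
\eqref{eq:approx}. By adding small weights, we may assume that the special curves are among the
$\zeta_j$. Put $\zeta$ in general minimal position; it fills $\hS$. Make the cell dual to each
crossing of $\zeta_j$ and $\zeta_l$ a Euclidean $w_j\times w_l$ rectangle. This gives a singular
flat metric $h$ on $\hS$ of area $\frac12i(\zeta,\zeta)\le Ct$.

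The rectangles along $\zeta_j$ form a band of width $w_j$, foliated by curves homotopic to
$\zeta_j$. A loop homotopic to $\delta$ crosses each leaf at least $i(\zeta_j,\delta)$ times.
Integrating over the leaves shows that its $h$-length is at least
$i(\zeta,\delta)/\sqrt2\ge\ell(\delta)/\sqrt2$.

\emph{Step 2: short spines.}
Raise the weight of each special curve $\zeta_j$ to $\max(w_j,M\,i(\zeta,\zeta_j))$, where $M$ is a
large constant. The new metric $h'$ has area at most $CT$. The map $(\hS,h')\to(\hS,h)$ that is
affine on each rectangle is a $1$-Lipschitz homeomorphism.

Each special curve is the core of an $h'$-cylinder of modulus at least $M$. So it has length at
most $\pi/M$ in the hyperbolic metric conformal to $h'$. Take a Bers pants decomposition for this
hyperbolic metric. For large $M$, the collar lemma forces it to contain the special curves
\cite[Chapters 4, 5]{Bus92}. After an isotopy it restricts to a decomposition $\cP$ of $S$.

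Fix a planar pair of pants $P_0$ with a theta-shaped spine $\Theta_0$ in its interior. Hyperbolic
pants with bounded boundary lengths, cusps allowed, form a compact family. So each pair of pants $P$
of $\cP$ contains a uniformly bi-Lipschitz copy of $P_0$ as a deformation retract. On this copy $h'$ is
comparable to $\varphi^2|dz|^2$, where $\int\varphi^2\le CT$. The mean $h'$-length of the small
translates of $\Theta_0$ is at most $C\int\varphi\le C\sqrt T$. We obtain disjoint spines $\Theta_P$ whose
$h'$-lengths, and hence $h$-lengths, are at most $C\sqrt T$.

\emph{Step 3: crossing the annuli.}
The complement of the spines in $S$ consists of boundary collars and one annulus for each
$\gamma\in\cP$. Let $b_\gamma$ be an $h$-shortest arc across this annulus. Almost every level set of the
distance from one end, below the length of $b_\gamma$, contains a loop homotopic to $\gamma$. By Step~1
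and the coarea formula, $b_\gamma$ has $h$-length at most $Ct/\ell(\gamma)$.

The graph $\bigcup\Theta_P\cup\bigcup b_\gamma$ has a bounded number of edges, and its complement consists
of discs and boundary collars. After a change of marking it is therefore one of finitely many graphs. A
closed curve $\delta$ is homotopic to an edge path with at most $C_\delta$ edges that uses $b_\gamma$ only if
$i(\gamma,\delta)>0$. This proves \eqref{eq:bers}, and \eqref{eq:box} follows from \eqref{eq:proper}.
\end{proof}

\subsection{Area control of triple ratios}
An ideal triangle in the universal cover of $\hS$ is \emph{embedded} if its interior is disjoint from
all its other translates. The triangles spiralling in the pants of any decomposition of $S$ are
embedded. The next bound does not involve $\lambda$.

\begin{proposition}\label{prop:triple}
If $\cA(\rho)\le t$, every embedded ideal triangle $\Delta$ satisfies $|\tau(\Delta)|\le C\sqrt t$.
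\end{proposition}
\begin{proof}
Apply Proposition~\ref{prop:bers} to the closed surface $\hS$. After a change of marking, one of
finitely many decompositions $\mathcal Q$ of $\hS$ has $|x_Q|\le C\sqrt t$ for all its pants $Q$. Realize
everything geodesically in a fixed hyperbolic metric.

\emph{Step 1: the limit set of some lifted pair of pants meets all three open arcs between the
vertices of $\Delta$.}
No side of $\Delta$ is the axis of a deck transformation, and no axis through the interior of $\Delta$ ends
at a vertex. In either case the deck transformation would make $\Delta$ overlap itself. So each lift of a
curve of $\mathcal Q$ that meets $\Delta$ crosses two sides and cuts off a vertex. These lifts are disjoint and
locally finite. Hence some lifted pair of pants $\widetilde Q$ meets all three sides. It is the convex hull of
its limit set. If that set missed one of the open arcs, the corresponding side would be a boundary axis of
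$\widetilde Q$, which we have excluded.

The lifted vertices of $Q$ are dense in this perfect limit set. Choose two of them in each arc. The same six
points work for all nearby triangles. Embedded triangles form a closed, hence compact, set modulo $\pi_1\hS$.
So finitely many configurations of six points suffice, and we may fix one.

\emph{Step 2: the estimate.}
For $x_Q\in\R^{n^2-1}$, let $E_1,\dots,E_6$ be the flags at these six vertices. Let $\Psi(x_Q)$ be the supremum
of $|\tau(F,G,H)|$ over all positive tuples
\[
 (E_1,F,E_2,E_3,G,E_4,E_5,H,E_6).
\]
We claim that $\Psi$ is locally bounded. Take a sequence of such tuples with $x_Q$ convergent. After a
convergent normalization,
\[
 (E_5,E_1,F,E_2,E_3,G,E_4)=(F_+,F_-,u_1F_-,\dots,u_1\cdots u_5F_-),
\]
where $u_1u_2$, $u_3$ and $u_4u_5$ converge in $U^{>0}$. The entries of a factor are dominated by those of the
product, so all $u_j$ subconverge in $U^{\ge0}$. By \eqref{eq:lusztig}, the limit of $u_2u_3u_4$ lies in $U^{>0}$.
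So the limits of $F$ and $G$ are transverse. By cyclic symmetry, the limit of $(F,G,H)$ is pairwise transverse
and therefore positive. This proves the claim.

The function $\Psi$ is log-algebraic, so Lemma~\ref{lem:growth}(1) gives
$|\tau(\Delta)|\le\Psi(x_Q)\le C(1+|x_Q|)\le C\sqrt t$.
\end{proof}

\subsection{An upper bound for the area}

\begin{lemma}\label{lem:map}
Suppose that an $\hr$-equivariant Lipschitz map from the universal cover of $\hS$ to $\mathbb X$ has area $B$ on
a fundamental domain. Then $\cA(\rho)\le CB$.
\end{lemma}
\begin{proof}
Let $B'>B$. Smooth the map, pull back the metric of $\mathbb X$, add a small Riemannian metric and rescale by a
constant. We get a metric on $\hS$ of area at most $CB'$ in which every loop homotopic to $\delta$ has length at
least $\ell(\delta)$. For small $\eps$, cut $\hS$ into $J\le CB'/\eps^2$ quadrilaterals with sides shorter than
$\eps$, and let $G$ be the dual $4$-valent graph.

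By a theorem of de Graaf and Schrijver \cite{dGS97}, the edges of an Eulerian graph $G$ on a surface can be
decomposed into closed curves whose sum $\nu$ has the following property: for every closed curve $\delta$,
$i(\nu,\delta)$ is the least number of crossings with $G$ of a loop homotopic to $\delta$ avoiding the vertices.
A loop with $j$ crossings is homotopic to a path of $j$ sides. Hence $i(\mu_\rho,\cdot)\le\eps\,i(\nu,\cdot)$ on
curves, and so on all currents. The curves of $\nu$ cross at most once at each vertex of $G$. Thus
\[
 i(\mu_\rho,\mu_\rho)\le\eps\,i(\nu,\mu_\rho)\le\eps^2i(\nu,\nu)\le2\eps^2J\le CB'.\qedhere
\]
\end{proof}

\section{Goldman symplectic volume of the area-bounded locus}

\subsection{The upper bound and the thin part}
For a current $\nu$, let $\sys(\nu)$ be the infimum of $i(\nu,\eta)$ over interior curves $\eta$ of $S$. It is
$\infty$ if $S$ is a pair of pants.

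\begin{proposition}\label{prop:upper}
We have $V(t;\bL)\le Ct^{k/2}T^{d-k/2}$. For $0<\eps\le1$, the part of the area-bounded locus where
$\sys(\mu_\rho)<\eps\sqrt t$ has volume at most $C\eps^2t^{k/2}T^{d-k/2}$.
\end{proposition}
\begin{proof}
By Propositions~\ref{prop:bers} and~\ref{prop:triple}, it suffices to fix $\cP$ and to estimate the volume,
modulo Dehn twists along $\cP$, of the region given by \eqref{eq:box} and $|\tau|\le C\sqrt t$.

A ball of radius $R$ has image of volume at most $C\ell(\gamma)R^{r-1}$ in $\R^r/\mathbb Z\bl(\gamma)$. Since
$\ell(\gamma)\le C\sqrt T$, the coordinate $\theta_\gamma$ contributes at most
\[
 C\ell(\gamma)\Bigl(\sqrt T+\frac t{\ell(\gamma)}\Bigr)^{r-1}
 \le CT^{r/2}\,\psi\Bigl(\frac{\bl(\gamma)}{\sqrt t}\Bigr),
 \qquad\psi(y):=1+|y|^{2-r}.
\]
The integral of $\psi$ over any unit ball of $\R^r$ is at most $C$. Its integral over $\{|y|\le\eps\}$ is at most
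$C\eps^2$, because $r\ge2$.

The space $E(\bL)$ has dimension $D=2d-r|\cP|$. By Lemma~\ref{lem:rank}, its subset
$\{|x|\le C\sqrt T,\ |\tau|\le C\sqrt t\}$ is covered by $C(T/t)^{(D-k)/2}$ balls of radius $\sqrt t$. By the same
lemma, the $\bl(\gamma)$ are part of a linear coordinate system. So $\prod_\gamma\psi(\bl(\gamma)/\sqrt t)$ has
integral at most $Ct^{D/2}$ over each ball. Proposition~\ref{prop:coord} now bounds the volume by
\[
 C\,T^{r|\cP|/2}\,(T/t)^{(D-k)/2}\,t^{D/2}=Ct^{k/2}T^{d-k/2}.
\]
On the thin part we may assume $\ell(\eta)<\eps\sqrt t$ for some $\eta\in\cP$. This gives the extra factor $\eps^2$.
\end{proof}

\subsection{The lower bound for fixed boundary data}

\begin{proposition}\label{prop:lower}
For every $\bL$, $\liminf_{t\to\infty}t^{-d}V(t;\bL)>0$.
\end{proposition}
\begin{proof}
Fix $\cP$ and a small $\eps>0$. For $s\ge(1+\lambda)/\eps$, let $\mathcal R_s$ be the region
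\[
 \eps s\le\ell_i(\gamma)\le2\eps s,\qquad s\le|x_P|\le2s,\qquad|\theta_\gamma|\le s
 \qquad\text{for all }i,\gamma,P.
\]
Given the lengths, $x_P$ ranges over an affine space of dimension $(n-1)(n-2)>0$ passing within $C\eps s$ of the
origin. Hence $\Vol(\mathcal R_s)\ge c_\eps s^{2d}$.

Let $o\in\mathbb X$ be the point given by a fixed basis $f(\Delta,e)$. Apply Lemma~\ref{lem:growth}(1), on the closed
set where all $\ell_i(\gamma)\ge1$, to the logarithms of matrix norms in this basis. It shows that each $\hr(\delta)$
moves $o$ by at most $C_{\delta,\bL}s$. Map the lifted vertices of a fixed one-vertex triangulation of $\hS$ to the
orbit of $o$, and extend by geodesic coning. This map has area at most $C_\bL s^2$. By Lemma~\ref{lem:map},
$\cA\le C_\bL s^2$ on $\mathcal R_s$.

An interior curve $\beta\notin\cP$ contains an essential simple arc $b$ in some $P$. There are six such arcs up to
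isotopy, and $b\cup\partial P$ carries $\pi_1P$. So each $\delta\in\cF(P)$ is homotopic to a loop in $b\cup\partial P$
passing each point at most $C$ times. Counting crossings with $\zeta$ from \eqref{eq:approx} gives
$\ell(\delta)\le C(\ell(\beta)+\eps s)$. By \eqref{eq:proper},
\[
 s\le|x_P|\le C(\ell(\beta)+\eps s).
\]
For small $\eps$ this forces $\ell(\beta)>2r\eps s$. Thus $\cP$ is exactly the set of interior curves of length at most
$2r\eps s$.

It follows that a mapping class sending a point of $\mathcal R_s$ into $\mathcal R_s$ preserves $\cP$. The twist group has
finite index in the stabilizer of $\cP$, and each of its orbits meets $\mathcal R_s$ at most $C_\eps$ times. Therefore
$V(C_\bL s^2;\bL)\ge c_\eps s^{2d}$.
\end{proof}

\subsection{The lower bound for long boundaries}
Let $m>0$ and fix an ideal triangulation $\cT$ of $S$.

\begin{proposition}\label{prop:ribbon}
There is $K\ge1$ such that, for $u\ge1$ and $v\ge Ku$, the following holds on the region
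$\mathcal R=\{|\tau|\le u,\ v/2\le\sigma_i(\vec e)\le3v/2\}$. We have $\cA\le Cu^2$, and any mapping class sending a point
of $\mathcal R$ into $\mathcal R$ preserves $\cT$.
\end{proposition}
\begin{proof}
\emph{Step 1: distance to the boundary flats.}
Let $o(\Delta,e)\in\Phi_e$ be the point given by $f(\Delta,e)$. By (P2) and Lemma~\ref{lem:growth}(1), the three points of one
triangle are within $Cu$ of each other. The two points of one edge bound a segment $I_e\subset\Phi_e$ of length at most $Cv$.

Fix a lifted boundary curve $\gamma$, and let $\Phi_\gamma$ be the flat of its eigenlines. Let $e_j$, $j\in\mathbb Z$, be the fan of
edges at the corresponding vertex, and let $\Delta_j$ lie between $e_j$ and $e_{j+1}$. Let $f_j$ be the matrix of the basis
$f(\Delta_j,e_j)$, ordered from this vertex. By (P2),
\[
 f_{j+1}=f_jU_jH_jD_{j+1}.
\]
Here $U_j$ is upper unipotent and $H_j$ is diagonal. Both, and their inverses, have norm at most $e^{Cu}$. The diagonal matrix
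$D_j$ comes from $e_j$. All $\sigma_i$ are at least $v/2$, so we can number the fan in the direction for which conjugation by
$D_j$ multiplies each entry above the diagonal by a factor of modulus at most $e^{-v/2}$. For large $K$, the product
\[
 N_j=U_j\cdot\operatorname{Ad}(H_jD_{j+1})U_{j+1}\cdot
 \operatorname{Ad}(H_jD_{j+1}H_{j+1}D_{j+2})U_{j+2}\cdots
\]
converges, since its $l$-th factor is $I+O(e^{Cu-lv/4})$. Also $\|N_j\|\le e^{Cu}$.

The lines of $e_l$ converge to those of the basis $f_jN_j$ as $l\to\infty$. Since $\gamma$ shifts the fan, the limit lines are the
eigenlines of $\rho(\gamma)$. The points of $I_{e_j}$ are given by the bases $f_j|D_j|^{-z}$ with $0\le z\le1$, where $|D_j|$ is taken
entrywise. Comparing with $f_jN_j|D_j|^{-z}$ shows that their distance to $\Phi_\gamma$ is at most
\begin{equation}\label{eq:decay}
 C\log\bigl(1+e^{Cu-zv/2}\bigr).
\end{equation}
The integral of this distance along $I_{e_j}$ is therefore at most $Cu^2$.

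\emph{Step 2: the area.}
Map the lifted dual graph of $\cT$ equivariantly to $\mathbb X$. Send each vertex $\Delta$ to one of its three points. Send each dual
edge along $I_e$, joined to its ends by segments of length at most $Cu$. The complement of the dual graph in $S$ consists of $m$ annuli.
Map each lifted annulus by the geodesics from its boundary path to the nearest points of $\Phi_\gamma$.

By nonpositive curvature, the area of such a ruled surface is at most the integral of the distance to $\Phi_\gamma$ along the path. By
Step~1 the total area is at most $Cu^2$. Since $R_\gamma$ fixes $\Phi_\gamma$ pointwise, the map extends to the double by reflection.
Lemma~\ref{lem:map} gives $\cA\le Cu^2$.

\emph{Step 3: recognizing $\cT$.}
An arc $e$ joining the lifted boundary curves $\gamma,\gamma'$ doubles to a curve $\widehat e$ with holonomy $R_\gamma R_{\gamma'}$. For
$e\in\cT$, \eqref{eq:decay} places the midpoint of $I_e$ within $Ce^{Cu-v/4}$ of both $\Phi_\gamma$ and $\Phi_{\gamma'}$. So
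$\ell(\widehat e)<\log2$ for large $K$. By the collar lemma of Lee and Zhang \cite{LZ17}, two intersecting closed curves cannot both have
$\ell<\log2$. Since $\cT$ is a maximal system of disjoint arcs, it is exactly the set of essential simple arcs with $\ell(\widehat e)<\log2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The upper bound is Proposition~\ref{prop:upper}. For the lower bound, put $v=\lambda/(6pr)$ and $u=c\sqrt t$, with $c$ so small that
Proposition~\ref{prop:ribbon} gives $\cA\le t$. For large $t$ we have $u\ge1$.

If $v<Ku$, then $\lambda^2\le Ct$. In this case apply Proposition~\ref{prop:lower} to one fixed $\bL$ with $\lambda(\bL)\le1$.

If $v\ge Ku$, let $\bL$ be the boundary data of the point $\tau=0$, $\sigma_i\equiv v$. There are $6p$ edge ends, so
$\lambda(\bL)\le\lambda$. By Lemma~\ref{lem:rank} and Proposition~\ref{prop:coord}, $\mathcal R\cap\partial^{-1}(\bL)$ has volume at least
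$cu^kv^{2d-k}$. The stabilizer of $\cT$ is finite, so $V(t;\bL)\ge ct^{k/2}(t+\lambda^2)^{d-k/2}$.
\end{proof}

\begin{remark}
Theorem~\ref{thm:B} and Proposition~\ref{prop:lower} also hold with $\cA$ replaced by the least area of an $\hr$-equivariant map to
$\mathbb X$. The upper bound follows from Lemma~\ref{lem:map}, and both lower bounds were proved by constructing such maps.
\end{remark}

\section{The scaling limit}

\subsection{Currents of positive systole}
The next lemma is a variant, for simple curves, of results in \cite{BIPP21}. Let $l_0$ denote length in a fixed hyperbolic metric.

\begin{lemma}\label{lem:sys}
If $\sys(\nu)>0$, then $i(\nu',\eta)\ge c_\nu\,l_0(\eta)$ for all $\nu'$ near $\nu$ and all interior curves $\eta$. The function $\sys$ is
continuous.
\end{lemma}
\begin{proof}
By compactness of the space of projective measured laminations, the first claim follows once we show that $i(\nu,\Lambda)>0$ for each
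nonzero measured lamination $\Lambda$ in the interior of $S$. Suppose $i(\nu,\Lambda)=0$. Then no geodesic in the support of $\nu$ crosses a
leaf of $\Lambda$. Also $\Lambda$ has no closed leaf, since $\sys(\nu)>0$.

Let $J$ be a transversal shrinking to a point of a leaf. A nonclosed geodesic is not an atom, so the $\nu$-mass of the geodesics meeting a
lift of $J$ tends to $0$. Follow the leaf from $J$ to its first and second returns. If two consecutive crossings of $J$ have the same
direction, close the segment between them along $J$. Otherwise the two segments leave $J$ on opposite sides, and we join their left ends and
their right ends along $J$.

In either case we get, after a small isotopy, a simple closed curve made of at most two leaf segments and two subarcs of $J$. For short $J$ it
is nearly geodesic and close to $\Lambda$, so it is an interior curve. Its intersection with $\nu$ tends to $0$, a contradiction.

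Thus $\sys$ is locally a minimum of finitely many continuous functions wherever it is positive. It is upper semicontinuous everywhere, so it is
also continuous at its zeros.
\end{proof}

\subsection{Volume calculation}
\begin{proof}[Proof of Theorem~\ref{thm:A}]
\emph{Step 1: limits along rays.}
If $m>0$, use the coordinates of an ideal triangulation of $S$. Put $\mathcal C=\ker\partial$ and choose $y_\bL\in\partial^{-1}(\bL)$. If $m=0$,
let $\mathcal C$ be the open cone of Proposition~\ref{prop:coord} for a fixed $\cP$, and put $y_\bL=0$. For $y\in\mathcal C$ and $s>0$, let
$\rho_s(y)$ have coordinates $y_\bL+sy$. Then $\rho_s$ maps $\mathcal C$ bijectively to $\Pos_n(S)(\bL)$. It pulls the Goldman volume back to
$C_0s^{2d}dy$, with $C_0$ independent of $\bL$.

Put $\nu_s(y)=\mu_{\rho_s(y)}/s$. For large $s$ the ray lies in a closed set on which lengths are continuous, namely $\partial^{-1}(\bL)$ or
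$\{\ell_i(\gamma)\ge1\}$. By Lemma~\ref{lem:growth}(1) and (3), $i(\nu_s(y),\delta)$ converges for every closed curve $\delta\subset\hS$. Hence
$\nu_s(y)$ converges to a current $\nu(y)$. The map $y\mapsto\nu(y)$ is measurable and homogeneous of degree one. So $\{y:a(\nu(y))=1\}$ meets each
ray at most once, and it has measure zero.

\emph{Step 2: a partition of unity.}
Choose a finite set $\cF$ of closed curves containing $\cF(S)$ if $m>0$, and all $\cF(P)$ and $\cF(Y_\gamma)$ if $m=0$. Unless $S$ is a pair of pants,
include also a filling family of interior curves. For $\phi\in\Mod(S)$ and $\sys(\nu)>0$, put
\[
 f_\phi(\nu)=\sum_{\delta\in\cF}i(\nu,\phi\delta),\qquad f_*=\min_\phi f_\phi,\qquad
 w=\frac{(2f_*-f_{\rm id})_+}{\sum_\phi(2f_*-f_\phi)_+}.
\]
For a pair of pants the group is trivial and we put $w=1$. By Lemma~\ref{lem:sys}, the minimum and the sum are locally finite. So $w$ is continuous
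and scale invariant, and $\sum_\phi w(\mu_{\phi\rho})=1$. Hence
\[
 s^{-2d}V(s^2;\bL)=C_0\int_{\mathcal C}\mathbf 1_{\{a(\nu_s(y))\le1\}}\,w(\nu_s(y))\,dy.
\]

\emph{Step 3: passing to the limit.}
For $0<\eps\le1/2$ put $\chi_\eps=\min(1,(\sys/\eps-1)_+)$. Let $I_\eps(s)$ be the right-hand side above with $w$ replaced by $\chi_\eps w$, which is
continuous on all currents. For $s\ge1+\lambda$, Proposition~\ref{prop:upper} gives
\begin{equation}\label{eq:tight}
 0\le s^{-2d}V(s^2;\bL)-I_\eps(s)\le C\eps^2.
\end{equation}
Suppose the integrand of $I_\eps(s)$ is nonzero at $y$. Then $\rho_s(y)$ has area at most $s^2$, and all its interior curves have length at least
$\eps s$. By \eqref{eq:bers}, $f_*(\nu_s(y))\le C_\eps$. Since $w\ne0$, we get $f_{\rm id}(\nu_s(y))\le2C_\eps$. Proposition~\ref{prop:proper} or
\eqref{eq:proper} then gives $|y|\le C_{\eps,\bL}$.

So the integrands are bounded and supported in a fixed bounded set. By Step~1 they converge almost everywhere. Hence $I_\eps(s)$ converges as
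$s\to\infty$. Letting $\eps\to0$ in \eqref{eq:tight}, we obtain
\begin{equation}\label{eq:constant}
 \lim_{t\to\infty}t^{-d}V(t;\bL)=C_0\int_{\{a(\nu(y))\le1,\ \sys(\nu(y))>0\}}w(\nu(y))\,dy.
\end{equation}
The limit is finite by Proposition~\ref{prop:upper} and positive by Proposition~\ref{prop:lower}.

\emph{Step 4: independence of $\bL$.}
Let $m>0$, and let $\nu,\nu'$ be the limit currents for the same $y$ and two choices of $\bL$. For $\delta\subset S$, the length $\ell(\delta)$ is
within $2\log n$ of $\log\tr\rho(\delta)+\log\tr\rho(\delta^{-1})$. By (P4), each of these terms is within a constant of a maximum of finitely many
linear forms in the coordinates. Thus $i(\nu,\delta)=i(\nu',\delta)$, and $\sys$ and $w$ agree on $\nu$ and $\nu'$.

By symmetry, $\nu$ and $\nu'$ also agree on curves in the mirror copy of $S$. Both have zero intersection with $\partial S$. So both are limits of
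weighted sums of curves lying in $S$ or in its mirror copy. Therefore $i(\nu,\nu)=i(\nu',\nu)=i(\nu',\nu')$, and \eqref{eq:constant} does not depend
on $\bL$.
\end{proof}

\subsection{Exponentially weighted Goldman volume}
\begin{corollary}
For $n\ge3$ and $s>0$, the integral $Z(s;\bL)$ of $e^{-s\cA}$ over the moduli space is finite. As $s\to0$, we have
$s^dZ(s;\bL)\to d!\,c_{n,g,m}$.
\end{corollary}
\begin{proof}
By Fubini's theorem, $s^dZ(s;\bL)=\int_0^\infty e^{-z}s^dV(z/s;\bL)\,dz$. Apply Theorems~\ref{thm:A} and~\ref{thm:B} and dominated convergence.
\end{proof}

\section{Convex $\mathbb{RP}^2$ structures}

Let $n=3$, so that $\hS=\Omega/\hr(\pi_1\hS)$ for a strictly convex domain $\Omega$. In an affine chart, let $B_z$ be the unit ball of the Hilbert norm
at $z$, and let $B_z^*$ be its polar. The Busemann and Holmes--Thompson measures $dA$ and $dA_{HT}$ have densities $\pi/\operatorname{Leb}(B_z)$ and
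$\operatorname{Leb}(B_z^*)/\pi$. Let $dA_B$ be the area measure of the Blaschke metric. Write $A$, $A_{HT}$ and $A_B$ for the measures of $S$. Then $A$
is the canonical area of \cite{LLSS26}.

\begin{lemma}\label{lem:HT}
We have $\cA=A_{HT}$.
\end{lemma}
\begin{proof}
There is a unique measure $\nu$ on the chords of $\Omega$ such that the Hilbert length of a segment is the measure of the chords meeting it \cite{Al78}.
It is invariant and has no atoms. It satisfies $i(\nu,\delta)=\ell(\delta)/2$, so $\mu_\rho=2\nu$. It remains to see that the crossing point pushes
$\nu\times\nu$ forward to $\frac\pi2dA_{HT}$.

This is the classical Crofton formula. Suppose first that the measure has smooth density $\varphi(\vartheta)$ on the lines through $z$ with unit normal
$\mathbf n_\vartheta$, $0\le\vartheta<\pi$. Then $B_z^*$ is the zonoid $\int\varphi(\vartheta)[-\mathbf n_\vartheta,\mathbf n_\vartheta]\,d\vartheta$. The
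density of crossings is
\[
 \iint\varphi(\vartheta)\varphi(\vartheta')\,|\sin(\vartheta-\vartheta')|\,d\vartheta\,d\vartheta'=\tfrac12\operatorname{Leb}(B_z^*).
\]
In general, convolve $\nu$ locally over small Euclidean motions. The norms converge locally uniformly. The crossing measures converge because
$\nu\times\nu$ gives no mass to the diagonal.
\end{proof}

\begin{lemma}\label{lem:compare}
The functions $A$, $A_{HT}$ and $A_B$ are uniformly comparable. For every $\eps>0$,
\[
 \Bigl|A_{HT}-\frac9{\pi^2}A\Bigr|+\Bigl|A_B-\frac4{\pi\sqrt3}A\Bigr|\le\eps A+C_\eps.
\]
\end{lemma}
\begin{proof}
Pointed properly convex domains form a compact space modulo projective maps \cite{B60}. The ratios of the three densities are continuous on it, and so is
the Blaschke curvature $\kappa$ \cite[Section 3]{BH13}. This gives comparability.

We have $\kappa\le0$ by \cite{Cal72}. The structure equations give $\kappa=e^\psi-1$ and $\Delta\psi=6\kappa$ away from the zeros of the cubic differential.
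If $\kappa$ vanishes at a point, the strong maximum principle gives $\kappa\equiv0$. The affine sphere is then the \c{T}i\c{t}eica surface, and the domain is a
triangle.

In logarithmic coordinates on a triangle, the Hilbert unit ball is $\{\max(|X|,|Y|,|X-Y|)\le2\}$. It has area $12$, and its polar has area $3/4$. The
Blaschke metric is $\frac29(dX^2-dX\,dY+dY^2)$. So the three densities are $\pi/12$, $3/(4\pi)$ and $1/(3\sqrt3)$. By compactness,
\[
 \Bigl|dA_{HT}-\frac9{\pi^2}dA\Bigr|+\Bigl|dA_B-\frac4{\pi\sqrt3}dA\Bigr|\le\eps\,dA+C_\eps|\kappa|\,dA_B.
\]
Integrate, using $\int_{\hS}|\kappa|\,dA_B=2\pi|\chi(\hS)|$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:C}]
Here $k=2p-1$. By Lemmas~\ref{lem:HT} and~\ref{lem:compare}, the bounds of Theorem~\ref{thm:B} pass to $W$. For large $t$, the same lemmas place $W(t;\bL)$
between the two values $V((9/\pi^2\pm\eps)t;\bL)$. Theorem~\ref{thm:A} then gives the limit.

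For $m=0$, \cite[Corollary 1.3]{Cao26} states that, for $z\ge0$, the volume of $\{A_B\le4\pi(g-1)+z\}$ is a polynomial in $z$ of degree at most $d$. Its
coefficient of $z^d$ is $\frac{(2\pi)^d}{d!}\int_{\overline{\mathcal M}_g}c(\mathbb E_3^\vee)^{-1}$, with the same trace and orbifold conventions as ours. By
Lemma~\ref{lem:compare}, the limit of $t^{-d}W(t)$ is this coefficient multiplied by $(4/(\pi\sqrt3))^d$.
\end{proof}

\begin{remark}
For $n=3$ and $m>0$ we expect the same formula on $\overline{\mathcal M}_{g,m}$, with cubic differentials allowed double poles at the marked points. These
intersection numbers are studied in \cite{Cao26}. We have not proved that they equal the limit.
\end{remark}

\end{document}
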